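# Exact reflection statistics of amplifying and absorbing media with smooth correlated disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the distribution of the reflection matrix of a long, uniformly amplifying or absorbing waveguide for an infinite family of differentiable random potentials with a finite correlation length. The solution holds at every disorder strength, wavelength and nonzero gain or loss, for any number of channels and in all three Dyson classes. No phase is averaged out. The potentials are drawn from Gibbs ensembles of the Korteweg–de Vries hierarchy. White noise is the lowest member of this family, and the weak-disorder limits of the others approximate any integrable power spectrum. The solution is an elementary function times two copies of the ground state that defines the disorder. For the first smooth one-channel ensemble we express this ground state through a quintic analogue of the Airy function.

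## I. INTRODUCTION

Localization holds light inside a disordered medium, so even weak gain can strongly enhance the reflected intensity. For one channel with white-noise disorder, Pradhan and Kumar [1] found the limiting distribution of the reflectance $r$ in the random phase approximation (RPA):

$$P(r)\propto(1-r)^{-2}e^{-D/(1-r)},\qquad D(1-r)>0. \tag{1}$$

Here $D$ is positive for loss and negative for gain. Equation (1) was soon extended to many channels [2]. Pradhan [3] and Kim [4] studied numerically the regime of strong disorder, where the phase is not uniform and (1) fails.

Some exact solutions beyond the RPA are now known. Marklof, Tourigny and Wolowski [5] solved a chain with independent gamma-distributed elements. The closest result to ours is that of Fyodorov [6], who found the stationary admittance distribution of an absorbing $N$-channel wire with white noise of arbitrary strength.

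In both cases the disorder is spatially uncorrelated. A real dielectric has a finite correlation length, which suppresses the backscattering of short waves. The reflection amplitude is then no longer a Markov process, and the problem has been treated by approximate methods [7]. We know of no earlier exact reflection distribution for a differentiable potential with decaying correlations.

This paper gives such distributions. Theorem 1 solves the Fokker–Planck equation for an infinite hierarchy of ensembles, and its formula reduces to that of Ref. [6] at order zero. Theorem 2 reduces the first smooth one-channel case to one ordinary differential equation.

Our main tool is the classical double commutation, or binary Darboux, transformation [8]. It has recently been applied to white noise at real eigenvalues [9]. Two further ideas come from quantum integrable systems: exponentiating the generating function of a Bäcklund transformation [10], and separating variables [11].

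## II. MODEL

### A. Gain and loss as a complex potential

The sample occupies $0<x<L$, where

$$\psi''+[E+i\eta-V(x)]\psi=0,\qquad E=k^2 .$$

Absorption corresponds to $\eta>0$ and amplification to $\eta<0$. Outside the sample $V=\eta=0$.

The $N\times N$ matrix $V$ is real symmetric, complex Hermitian or quaternion self-dual ($\beta=1,2,4$). For $\beta=4$ we use the complex representation, with tr equal to half the complex trace. Norms, gradients and volumes refer to the inner product $A\cdot B=\operatorname{tr}AB$.

### B. The Langevin equation for the reflection matrix

For a wave incident from the right, write the admittance and the reflection matrix as

$$Z=\psi'\psi^{-1}=X-i\eta T^{-1},\qquad R=(ik+Z)(ik-Z)^{-1}, \tag{2}$$

with $X,T$ Hermitian and $Z(0)=-ik$. The wave equation becomes

$$X'=V-E-X^2+\eta^2T^{-2},\qquad T'=XT+TX-T^2 . \tag{3}$$

The flux balance is $(\psi^\dagger T^{-1}\psi)'=\psi^\dagger\psi$. Hence a solution that starts with $T>0$ stays finite and keeps $T>0$.

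### C. The correlated disorder

The equation $w'+w^2=V+\mu^2/4$ has a unique formal solution $w=\mu/2+\sum_{n\ge1}u_n\mu^{-n}$, with

$$u_1=V,\qquad u_{n+1}=-u_n'-\sum_{a+b=n}u_au_b .$$

Integration by parts gives

$$\tfrac12(-1)^{i+1}\operatorname{tr}u_{2i+3}=h_i+b_i', \tag{4}$$

where $b_i$ is a differential polynomial and $h_i$ equals $\frac12|V^{(i)}|^2$ plus a real polynomial in lower derivatives. The $h_i$ are the Korteweg–de Vries (KdV) densities:

$$h_0=\tfrac12\operatorname{tr}V^2,\quad h_1=\operatorname{tr}(\tfrac12V'^2+V^3),\quad h_2=\operatorname{tr}(\tfrac12V''^2+5VV'^2+\tfrac52V^4),\ \dots$$

If $V^{(n)}$ has weight $n+2$, then $h_i$ has weight $2i+4$. In particular it is even under $x\to-x$.

Fix an even order $j\ge2$, real couplings $t_i$, a constant matrix $d$ of class $\beta$, and a strength $\sigma>0$. The potential has the statistical weight

$$\exp\Big(-\frac1{\sigma^2}\int\mathcal L\,dx\Big),\qquad \mathcal L=h_j+\sum_{i<j}t_ih_i+\operatorname{tr}(dV)=\tfrac12|V^{(j)}|^2+U(q). \tag{5}$$

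Here $q=(q_0,\dots,q_{j-1})=(V,\dots,V^{(j-1)})$. The ensemble does not depend on $k$ or $\eta$. Order $j=0$ would be white noise.

Write $q^*=(q_0,-q_1,q_2,\dots)$, $\nabla=\partial/\partial q_{j-1}$ and $\mathcal D_0=\sum_{i<j-1}q_{i+1}\cdot\partial/\partial q_i$. Related measures have been constructed on the circle with cutoffs, and on the line for modified KdV [12]. We need the following version, proved in Appendices A and B.

**Proposition.** *(a) For all couplings, the transfer operator of (5) has a smooth ground state $\Phi>0$, with*

$$\tfrac{\sigma^2}2\nabla^2\Phi+\mathcal D_0\Phi=(U/\sigma^2-\varepsilon)\Phi,\qquad \int\Phi(q)\Phi(q^*)\,dq=1. \tag{6}$$

*On a ring of growing length, (5) converges to the stationary diffusion*

$$dq_i=q_{i+1}dx\ \ (i<j-1),\qquad dq_{j-1}=\sigma^2\nabla\ln\Phi\,dx+\sigma\,dB, \tag{7}$$

*where $B$ is Brownian motion. From every starting point, the law of $q$ approaches the density $\Phi(q)\Phi(q^*)$ exponentially fast in total variation.*

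*(b) Suppose that $d=0$ and that $\Pi(s)=s^j+\sum_{i<j}t_is^i$ is positive on $\mathbb R$. As $\sigma\to0$, $V/\sigma$ converges in law to the Gaussian process with power spectrum $1/\Pi(\xi^2)$ at wave number $\xi$.*

Multiples of these spectra approximate any integrable spectrum in $L^1$. To see this, apply Weierstrass's theorem on a bounded range of $\xi$ and add a high even power to $\Pi$ to suppress the rest.

From now on the sample is a segment of the stationary process (7).

### D. The Fokker–Planck equation

The triple $(q,X,T)$ is a Markov process. Let $\mathcal D$ be $\mathcal D_0$ plus the vector field (3), so that the total derivative is $d/dx=\mathcal D+V^{(j)}\cdot\nabla$.

The linear map $M\mapsto AM+MA$ has trace $\nu\operatorname{tr}A$, where $\nu=\beta(N-1)+2$. The vector field (3) therefore has divergence $-\nu\operatorname{tr}T$, and the joint density obeys

$$\partial_L\mathcal P=\tfrac{\sigma^2}2\nabla^2\mathcal P-\sigma^2\nabla\cdot(\mathcal P\nabla\ln\Phi)-\mathcal D\mathcal P+\nu(\operatorname{tr}T)\mathcal P. \tag{8}$$

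## III. RESULTS AND DISCUSSION

### A. Analytical solution without the random phase approximation

Introduce a second potential

$$\tilde V=V-2T',\qquad \tilde q=(\tilde V,\dots,\tilde V^{(j-1)}).$$

Derivatives of $T$ are always eliminated by (3). Then $T^{(n)}$ involves derivatives of $V$ up to order $n-2$, and $\tilde q$ is an explicit function of $(q,X,T)$. Define

$$\Delta=1-\frac{2T}\mu+\frac{4(E+TX)}{\mu^2}-4T\sum_{n\ge1}\frac{u_n}{\mu^{n+2}},\qquad \operatorname{tr}\ln\Delta=\sum_{n\ge1}s_n\mu^{-n},$$

$$S_i=\tfrac12(-1)^is_{2i+3}+b_i[\tilde V]-b_i[V],\qquad S=S_j+\sum_{i<j}t_iS_i+2\operatorname{tr}(dT). \tag{9}$$

As shown below, $S$ is a polynomial in $q$, $X$, $T$ and $T^{-1}$.

**Theorem 1.** *For every ensemble (5), every $k>0$ and every $\eta\ne0$, the triple $(q,X,T)$ at $x=L$ converges in law as $L\to\infty$. The limit is supported on $T>0$ and has the density*

$$\boxed{\ \mathcal P(q,X,T)=C\,\Phi(q)\,\Phi(\tilde q^{\,*})\,e^{-S(q,X,T)/\sigma^2}\ } \tag{10}$$

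*with a constant $0<C<\infty$. The law of $R$ follows from (2).*

The only non-elementary ingredient is $\Phi$. It is already a coefficient of Eq. (8), and it is the same at all wavelengths and gains.

### B. Proof of the solution

#### 1. The two actions differ by a total derivative

Let $\varphi''=(V-\lambda)\varphi$. Put $e=\lambda-E$ and $\tilde\varphi=(e-TX)\varphi+T\varphi'$. Equation (3) gives

$$\varphi'=(X-eT^{-1})\varphi+T^{-1}\tilde\varphi,\qquad \tilde\varphi'=(X-T+eT^{-1})\tilde\varphi-(e^2+\eta^2)T^{-1}\varphi .$$

Differentiate the second relation, using $(T^{-1})'=1-XT^{-1}-T^{-1}X$. The terms in $\varphi$ cancel and leave $\tilde\varphi''=(\tilde V-\lambda)\tilde\varphi$.

Apply this algebraic identity with $\lambda=-\mu^2/4$ and $\varphi'=w\varphi$, so that $\tilde\varphi=\lambda\Delta\varphi$. Then

$$\Delta'\Delta^{-1}+\Delta w\Delta^{-1}=\mu/2+O(\mu^{-1})$$

is the formal Riccati solution for $\tilde V$. Taking traces gives $\operatorname{tr}u_n[\tilde V]-\operatorname{tr}u_n[V]=s_n'$. With (4), this yields $S_i'=h_i[V]-h_i[\tilde V]$ and

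$$\mathcal L[V]-\mathcal L[\tilde V]=dS/dx. \tag{11}$$

The left side contains no derivative of $V$ beyond order $j$. Hence $S$ contains none beyond order $j-1$.

#### 2. The density solves the Fokker–Planck equation

We have $\tilde V^{(j)}=V^{(j)}-g$, where

$$g=2T^{(j+1)}=2(Tq_{j-1}+q_{j-1}T)+\text{terms independent of }q_{j-1}.$$

Thus $\nabla\cdot g=2\nu\operatorname{tr}T$. Both sides of (11) are affine in $V^{(j)}$, and comparing coefficients gives

$$\nabla S=g,\qquad \mathcal DS=U(q)-U(\tilde q)-\tfrac12|g|^2. \tag{12}$$

By (6), a product $\Phi f$ is a stationary solution of (8) exactly when

$$\tfrac{\sigma^2}2\nabla^2f-\mathcal Df=\big(U(q)/\sigma^2-\varepsilon-\nu\operatorname{tr}T\big)f. \tag{13}$$

Take $f=e^{-S/\sigma^2}\Phi^*(\tilde q)$, where $\Phi^*(q)=\Phi(q^*)$ satisfies (6) with $\mathcal D_0$ replaced by $-\mathcal D_0$.

The difference $\tilde q-q$ is independent of $q_{j-1}$. Also $\mathcal D\tilde q_i=\tilde q_{i+1}$ for $i<j-1$, and $\mathcal D\tilde q_{j-1}=-g$. Therefore

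$$e^{S/\sigma^2}\tfrac{\sigma^2}2\nabla^2f=\tfrac{\sigma^2}2\nabla^2\Phi^*-g\cdot\nabla\Phi^*+\Big(\frac{|g|^2}{2\sigma^2}-\nu\operatorname{tr}T\Big)\Phi^*,$$

$$e^{S/\sigma^2}\mathcal Df=\mathcal D_0\Phi^*-g\cdot\nabla\Phi^*-\frac{\mathcal DS}{\sigma^2}\Phi^*,$$

with $\Phi^*$ and its derivatives evaluated at $\tilde q$. Subtracting and using (12) gives (13).

#### 3. Convergence in an absorbing medium

Let $\eta>0$. On a unit interval where $|V|\le K$, every vector solution satisfies $\int|\psi|^2\ge c_K(|\psi|^2+|\psi'|^2)$, with the right side taken at the endpoint. By flux balance, propagation across this interval maps the half-space $\operatorname{Im}Z<0$ into the compact set

$$-\operatorname{Im}Z\ge\eta c_K(1+Z^\dagger Z).$$

It therefore contracts the invariant metric of the half-space by a fixed factor [13]. Propagation across any other interval does not expand that metric.

For large $K$, the stationary potential almost surely has infinitely many disjoint intervals of this kind. Hence $Z(0)$ converges as the left end recedes to $-\infty$, uniformly in the initial value. Call the limit $Z_-(0)$.

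By the Proposition, the law of $V$ on a final segment of fixed length tends to the stationary law, from any initial $q$. So from every initial point, $(q,X,T)$ converges in law to one probability measure $\mathsf m$.

#### 4. Normalization

Let $\mathbf b$ be the drift of $z=(q,X,T)$, and let $\mathsf P_L$ be its transition semigroup. Put $\mathcal P_0=\Phi f$. The noise is additive, so each noise path defines an injective smooth flow. For a continuous $F\ge0$ of compact support, changing variables along the flow gives

$$\int\mathcal P_0\,\mathsf P_LF=\int F(z)\Big\langle\mathcal P_0(z_L)\,e^{-\int_0^L\operatorname{div}\mathbf b(z_x)dx}\Big\rangle dz\le\int\mathcal P_0F .$$

Here $z_x$ starts at $z$ and has drift $-\mathbf b$, and exploding paths contribute zero. The inequality holds because Step 2 makes the bracketed quantity a nonnegative local martingale up to explosion.

Step 3 and Fatou's lemma now give $\mathsf m(F)\int\mathcal P_0\le\int\mathcal P_0F$. Thus $\mathcal P_0$ is integrable. After normalization it dominates the probability measure $\mathsf m$, so the two are equal.

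#### 5. An amplifying medium

For $\eta<0$, the matrix $Z^\dagger$ solves the absorbing equation with parameter $|\eta|$, but starts from $+ik$.

Let $\psi_\pm$ be the solutions of the absorbing equation that are square integrable at $\pm\infty$, with $\psi_\pm(0)=1$. Their admittances $Z_\pm$ are stationary. By reflection symmetry $Z_+$ has the law of $-Z_-$, which has a density. Hence $ik-Z_+(0)$ is almost surely invertible, and our solution is $\psi_-a+\psi_+b$ with $a$ invertible.

The flux $-\psi_-^\dagger(\operatorname{Im}Z_-)\psi_-$ increases with $x$, so $\psi_-(L)^{-1}$ is bounded in probability. Moreover

$$\psi_+^\dagger(\operatorname{Im}Z_+)\psi_+\big|_L=|\eta|\int_L^\infty\psi_+^\dagger\psi_+\,dx\to0,$$

so $\psi_+(L)\to0$ in probability. Consequently $Z^\dagger(L)-Z_-(L)\to0$ in probability.

The pair $(X,T)$ thus has the same limit for $\eta$ and $-\eta$. Formula (10) depends only on $\eta^2$, which completes the proof. ∎

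### C. Joint distribution of reflectance and phase

For one channel put $R=\sqrt r\,e^{i\theta}$. Equation (2) gives

$$X=\frac{-2k\sqrt r\sin\theta}{1+r+2\sqrt r\cos\theta},\qquad T=\frac{\eta\,(1+r+2\sqrt r\cos\theta)}{k(1-r)},\qquad dX\,dT=\frac{2|\eta|\,dr\,d\theta}{(1-r)^2}.$$

The limiting distribution is supported on $r<1$ for loss and on $r>1$ for gain. There it equals

$$P(r,\theta)=\frac{2|\eta|C}{(1-r)^2}\int\Phi(q)\Phi(\tilde q^{\,*})\,e^{-S/\sigma^2}dq. \tag{14}$$

Two consequences require no knowledge of $\Phi$.

*The mean reflectance of the limiting law is infinite at every gain.* As $r\to\infty$, $(X,T)$ tends to the interior point $(0,|\eta|/k)$. Fatou's lemma gives $\liminf r^2P(r)>0$.

*For every $N$, the pairs $(X,T)$ and $(T-X,T)$ have the same limiting law.* If $(V,X,T)(x)$ solves (3), so does $(\tilde V,T-X,T)(-x)$, and its second potential is $V(-x)$. This defines a volume-preserving involution

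$$\iota(q,X,T)=(\tilde q^{\,*},\,T-X,\,T),$$

which exchanges the two factors $\Phi$ in (10). By (11), $S\circ\iota-S$ is conserved for every potential. It is therefore independent, in turn, of $q_{j-1},\dots,q_0$, $X$ and $T$. Since $\iota^2=1$, this constant is zero, so $\iota$ preserves (10).

### D. The first smooth ensemble in closed form

Take $N=1$ and $j=2$, and put $\bar V=V-T'$. Equation (3) gives

$$T'=2XT-T^2,\qquad T''=2T(\bar V-E)+\frac{T'^2+4\eta^2}{2T}-\frac{T^3}2,$$

$$T'''=4(\bar V-E)T'+2\bar V'T-2T^2T'.$$

The ground-state factors in (14) are $\Phi(V,V')\,\Phi(V-2T',\,2T''-V')$. Up to additive constants, the terms of $S$ are

$$S_0=\frac{T'^2+4\eta^2}{2T}+2ET+\frac{T^3}6,$$

$$S_1=4ES_0+2\bar VT''-2\bar V^2T+T(T'^2-4\eta^2)+\tfrac43ET^3+\tfrac15T^5,$$

$$\begin{aligned}S_2={}&4ES_1+2T\bar V'^2+4\bar V'T'(2\bar V-2E-T^2)+(6\bar V^2+4T^2\bar V)T''\\&-4T\bar V^3-4T^3\bar V^2+4TT'^2(2\bar V-E)+\frac{(T'^2+4\eta^2)(5T'^2-4\eta^2)}{2T}\\&-32E\eta^2T+(8E^2-4\eta^2)T^3+\tfrac{16}5ET^5+\tfrac5{14}T^7 .\end{aligned}$$

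Each is verified by differentiation against $S_i'=h_i[\bar V+T']-h_i[\bar V-T']$.

It remains to find $\Phi(v,p)$, where $v=V$ and $p=V'$. A constant shift of $V$ removes the coupling $t_1$, so we set $t_1=0$.

**Theorem 2.** *There is exactly one pair of real numbers $(c_0,c_1)$ for which*

$$16\sigma^4A''(\zeta)=(\zeta^5+2t_0\zeta^3-4d\zeta^2+c_1\zeta+c_0)\,A(\zeta) \tag{15}$$

*has a solution that decays along both rays $\arg\zeta=2\pi/7$ and $6\pi/7$ and has no zero in $\operatorname{Im}\zeta>0$. For this pair $c_1=t_0^2+8\sigma^2\varepsilon$. With $A$ suitably normalized,*

$$\int e^{sp/\sigma^2}\Phi(v,p)\,dp=\Big|A\Big(v+i\sqrt{2s+5v^2+t_0}\Big)\Big|^2 \tag{16}$$

*for almost every $v$ and all $s$ with a positive radicand.*

The proof is in Appendix C. Equations (14) and (16) give $P(r,\theta)$ by quadratures of the single function $A$. Equation (15) is the counterpart of Halperin's Airy equation for white noise [14].

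### E. Comparison with known limits

At $j=0$ there is no variable $q$, and (9) with $d=0$ gives

$$S_0=2\operatorname{tr}\big[ET+\tfrac13X^3-\tfrac13(X-T)^3+\eta^2T^{-1}\big].$$

Formula (10) is then the white-noise density of Ref. [6].

As a formal check at weak disorder, set $V=0$ in Sec. III D and keep the terms of degree one in $(T,\eta)$. For $d=0$ this leaves

$$S=4\eta k\,\Pi(4k^2)\,\frac{1+r}{1-r}.$$

Equation (14) becomes (1), with a uniform phase and $D=8\eta k\,\Pi(4k^2)/\sigma^2$. As expected, the disorder enters through its spectrum at the backscattering wave number $2k$.

## IV. DISCUSSION AND CONCLUSIONS

The solution rests on one fact: the replacement $V\to V-2T'$ changes every KdV density by a total derivative. White noise uses only the first density, and the higher ones supply correlations.

(a) For every ensemble (5), Eq. (10) gives the limiting law of the full reflection matrix. The wavelength, correlation length, localization length and gain length may have any ratios.

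(b) In all these ensembles the admittance has an exact mirror symmetry. For one channel, the divergence of the mean reflectance found within the RPA persists at any disorder strength.

(c) For $N=1$ and $j=2$, the solution is explicit in terms of Eq. (15). In the other cases we have characterized $\Phi$ as a ground state but have not found a closed form.

The ensembles are non-Gaussian at finite $\sigma$, so Gaussian colored noise of finite strength is not covered. As in Refs. [1–3], the gain is linear. Above the lasing threshold the results describe the stationary linear wave equation and omit saturation.

## APPENDIX A: A LOWER BOUND FOR THE ACTION

Put $\rho=\max_{i<j}|V^{(i)}|^{1/(i+2)}$ and $m=2j+4$. The density $h_j$ is not bounded below, but its integral is.

**Lemma.** *For even $j\ge2$ there is $c>0$ such that every compactly supported Hermitian $V\in H^j$ satisfies*

$$\int h_j\,dx\ge c\,\mathcal E[V],\qquad \mathcal E[V]=\int\big(|V^{(j)}|^2+\rho^m\big)dx .$$

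**1. Positivity.** Let $-\kappa_n^2$ be the bound states, and let $a(\xi)$ be the inverse determinant of the transmission matrix, so that $|a|\ge1$. The trace formulas [15] state that

$$H_i:=\int h_i\,dx=(-1)^i\sum_n\frac{(2\kappa_n)^{2i+3}}{2i+3}+\frac1\pi\int_{\mathbb R}(2\xi)^{2i+2}\ln|a|\,d\xi. \tag{A1}$$

They follow by comparing the Poisson–Jensen formula with $\ln a\sim\sum(-2i\xi)^{-n}\int\operatorname{tr}u_n$. Thus $H_j\ge0$ for smooth $V$, and by density on $H^j$.

**2. Bounded minimizers vanish.** Suppose that $\rho$ is bounded on $\mathbb R$ and that no compactly supported change lowers $\int h_j$. We show that $V=0$.

The Euler–Lagrange equation expresses $V^{(2j)}$ through derivatives, of order less than $j$, of polynomials in $q$. Iterated interior regularity then bounds every derivative of $V$.

Let $\chi$ equal one on an interval of length $\ell\ge1$ and fall to zero over a unit interval at each edge. Comparing $V$ with $(1-\chi)V$ bounds $H_j[\chi V]$ by integrals over the two edges. These are bounded, and they tend to zero with the $C^j$ norm of $V$ on the edges.

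The bounded potential $\chi V$ has $O(\ell)$ bound states, and $\ln|a|\le C(\ell+|\ln|\xi||)$ for $|\xi|\le1$. Splitting (A1) at $\kappa_n,|\xi|=\delta$ gives

$$H_0[\chi V]\le C\delta^{-2j}+C\delta^3\ell+C .$$

Hence $\int_{-\ell}^\ell|V|^2=o(\ell)$. By interpolation, there are edges tending to $\pm\infty$ on which the $C^j$ norm tends to zero. The corresponding truncations $V_n$ have $H_j[V_n]\to0$. Their lowest bound-state energies therefore tend to zero, and $|a_n|\to1$ locally in measure.

We finish with a Borg-type argument [16]. Fix $x$, and let $\Sigma_n(\lambda)=Z_+-Z_-$ be the difference of the right and left Weyl admittances of $V_n$. For $\lambda>0$, conservation of flux and of the fundamental determinant gives

$$|a_n|^2=\frac{|\det\Sigma_n|^2}{\det(2\operatorname{Im}Z_+)\det(-2\operatorname{Im}Z_-)}\ge\frac{|\det\Sigma_n|^2}{(\det\operatorname{Im}\Sigma_n)^2}=\det(1+M_n^2),$$

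where $M_n=(\operatorname{Im}\Sigma_n)^{-1/2}(\operatorname{Re}\Sigma_n)(\operatorname{Im}\Sigma_n)^{-1/2}$. The inequality is the concavity of $\ln\det$.

For a unit vector $e$, the argument of the Herglotz function $e^\dagger\Sigma_ne$ thus tends to $\pi/2$ locally in measure on $\lambda>0$. Below the spectrum the argument equals $\pi$. The exponential Herglotz representation and dominated convergence show that the limit $e^\dagger\Sigma e$ is a multiple of $i\sqrt\lambda$. But

$$\Sigma(-\kappa^2)=-2\kappa-V(x)/\kappa+O(\kappa^{-2}),$$

so $V(x)=0$.

**3. A local improvement.** There exist $\ell,\delta>0$ with the following property. If $\rho(0)=1$ and $\rho\le2$ on $[-\ell,\ell]$, then a change of $V$ inside this interval lowers $\int h_j$ by at least $\delta$.

Otherwise, take counterexamples with $\ell=n$ and $\delta=1/n$. Comparison with polynomial interpolation bounds them in $H^j_{\rm loc}$. A subsequence converges weakly there, and strongly in $C^{j-1}_{\rm loc}$. The change of action under a fixed perturbation passes to the limit. The limit is a bounded minimizer with $\rho(0)=1$, contrary to Step 2.

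**4. Covering.** We use a doubling argument [17]. Call $y$ good if $\rho(y)>0$ and $\rho\le2\rho(y)$ on the interval $I_y$ of radius $\ell/\rho(y)$ about $y$. By scaling, Step 3 lowers the action by $\delta\rho(y)^{m-1}$ inside $I_y$.

Start from any $x$ with $\rho(x)>0$. While the current point is not good, move within its interval to a point where $\rho$ is more than doubled. This ends at a good $y$ with $\rho(y)\ge\rho(x)$ and $|x-y|\le2\ell/\rho(x)$.

Choose a maximal disjoint family of good intervals $I_{y_i}$, taking dyadic ranges of $\rho_i=\rho(y_i)$ in decreasing order. Every good $I_y$ meets a chosen interval with $\rho_i\ge\rho(y)/2$. Each $x$ therefore satisfies

$$\rho(x)\le\min\big(2\rho_i,\ 5\ell/|x-y_i|\big)$$

for some $i$. Integration gives $\int\rho^m\le C\sum\rho_i^{m-1}$.

Any finite set of these improvements can be made simultaneously, so Step 1 gives $\delta\sum\rho_i^{m-1}\le H_j$. Finally, $\frac12\int|V^{(j)}|^2\le H_j+C\int\rho^m$. ∎

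## APPENDIX B: CONSTRUCTION OF THE DISORDER

**1. A boundary function.** The terms of $\mathcal L-h_j$ have weight below $m$. By the Lemma, there are $c,C>0$ such that

$$\mathcal L_c=\mathcal L-c\big(|V^{(j)}|^2+\rho^m\big)+C$$

has a nonnegative integral along every path from $q=0$ to $q=0$.

Let $F(q)$ be the infimum of $\int\mathcal L_c$ over paths of any length from $0$ to $q$. It is upper semicontinuous. Polynomial paths to and from $0$ show that it is locally bounded. By concatenation, every $H^j$ path of length $\ell$ from $q$ to $q'$ satisfies

$$\int\mathcal L\ge F(q')-F(q)+c\,\mathcal E-C\ell. \tag{B1}$$

**2. The transfer kernel.** The Feynman–Kac kernel of (5) is

$$K_\ell(q,q')=C_\ell\Big\langle\exp\Big(-\sigma^{-2}\int_0^\ell\big[\tfrac12|V_0^{(j)}|^2+U(V_0+\sigma W)\big]dx\Big)\Big\rangle .$$

Here $V_0$ is the interpolating polynomial of degree $2j-1$. The Gaussian bridge $W$ has Cameron–Martin space $H_0^j$, with norm $\|\phi\|^2=\int|\phi^{(j)}|^2$.

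We use the dual form of Talagrand's inequality [18]: if $f(W+\phi)+\frac12\|\phi\|^2\ge G(W)$ for all $W$ and $\phi$, with $G$ integrable, then $\langle e^{-f}\rangle\le e^{-\langle G\rangle}$.

Apply (B1) to $V=V_0+\sigma\phi$. Young's inequality gives

$$|U(V+\sigma W)-U(V)|\le\tfrac c2\rho(V)^m+C\big(1+\rho(\sigma W)^m\big),$$

and the Sobolev inequality gives $\sup|q(x)|^2\le C(1+\mathcal E)$. With constants depending on $\ell$, it follows that

$$0<\hat K_\ell(q,q'):=e^{[F(q')-F(q)]/\sigma^2}K_\ell(q,q')\le Ce^{-c(|q|^2+|q'|^2)}. \tag{B2}$$

The same estimate holds with a factor $\exp\sup|q(x)|$ inserted in the average.

**3. The ground state.** The operators $\hat K_\ell$ are Hilbert–Schmidt, have positive kernels and form a semigroup. By Jentzsch's theorem they share a positive eigenfunction $\phi_0$, with a simple and strictly dominant eigenvalue $e^{-\varepsilon\ell}$.

Put $\Phi=e^{F/\sigma^2}\phi_0$. The spectral gap, (B2) and the symmetry $K_\ell(q,q')=K_\ell(q'^*,q^*)$ give, after normalization,

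$$e^{\varepsilon\ell}K_\ell(q,q')\to\Phi(q)\Phi(q'^*).$$

For $\hat K_\ell$ the error is exponentially small in $\ell$ and Gaussian in $q,q'$. This proves the ring limit and the mixing of the Markov kernel $e^{\varepsilon\ell}K_\ell(q,q')\Phi(q')/\Phi(q)$.

Differentiating $K_1$ in $q$ inserts factors bounded by polynomials in $\sup|q(x)|$. Hence $\Phi=e^\varepsilon K_1\Phi$ is smooth, and Itô's formula gives (6) and (7). Jensen's inequality also gives

$$\partial^\alpha\Phi/\Phi\in L^n\big(\Phi(q)\Phi(q^*)\,dq\big)\quad\text{for all }\alpha\text{ and all }n<\infty. \tag{B3}$$

**4. Weak disorder.** Under the assumptions of part (b), $\Pi(s)\ge\delta(1+s^j)$ for some $\delta>0$. By (A1), a bound state contributes $\int_0^{2\kappa_n}y^2\Pi(-y^2)\,dy$ to $\int\mathcal L$, and the continuum has weight $4\xi^2\Pi(4\xi^2)$. For compactly supported $V$ it follows that

$$\int\mathcal L\ge\delta(H_0+H_j)\ge c\Big(\mathcal E+\int|q|^2\Big).$$

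Every monomial of $U$ is now $O(|q|^2+\rho^m)$. Steps 1 and 2 therefore apply with $|q|^2+\rho^m$ in place of $\rho^m$ and with no additive constants in (B1) or in Young's inequality. In the variable $V/\sigma$, the bound (B2) is uniform for $\sigma\le1$.

The bound survives multiplication of $U$ by a factor slightly above one, which gives uniform integrability. So the kernels converge pointwise to those of the quadratic action.

Let $K^f$ be $\hat K_\ell$ with a bounded continuous path functional $f$ inserted. The function $F$ cancels in all traces, so the Taylor coefficients of

$$\det(1-z\hat K_\ell)\qquad\text{and}\qquad\det(1-z\hat K_\ell)\operatorname{Tr}\big[K^f(1-z\hat K_\ell)^{-1}\big]$$

converge by dominated convergence. Hadamard's inequality bounds these entire functions on compact sets, uniformly in $\sigma$, so they converge locally uniformly. The stationary mean of $f$ is determined by the residue of their ratio at the smallest zero of the determinant. That zero is simple in the limit, so the mean converges. ∎

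## APPENDIX C: THE GROUND STATE FOR $N=1$, $j=2$

Put $\tau=\sigma^2$. Equation (6) reads $\mathcal A\Phi=0$, where

$$\mathcal A=\tfrac{\tau^2}2\partial_p^2+\tau p\,\partial_v-5vp^2-\tfrac52v^4-\tfrac12t_0v^2-dv+\tau\varepsilon .$$

Under the transform $\Psi(v,y)=\int e^{(y-5v^2/2)p/\tau}\Phi\,dp$, this operator becomes

$$\mathcal A=\tau^2\partial_v\partial_y+\mathcal W,\qquad \mathcal W=\tfrac12y^2-\tfrac52yv^2+\tfrac58v^4-\tfrac12t_0v^2-dv+\tau\varepsilon .$$

For a constant $y_0$, set $y=y_0+\omega^2/2$ and $\zeta=v+i\omega$. Then

$$\omega\mathcal W=\operatorname{Im}Q(\zeta)-(y_0+\tfrac12t_0)\,\omega v^2,\qquad Q=\tfrac18\zeta^5-\tfrac12y_0\zeta^3-\tfrac12d\zeta^2+(\tfrac12y_0^2+\tau\varepsilon)\zeta. \tag{C1}$$

**1. The transform converges.** First take $y_0=4-t_0/2$. Define

$$\chi=e^{-(\operatorname{Re}G+Mv)/\tau},\qquad G'(\zeta)=\zeta^{1/2}\big(\tfrac12\zeta^2-y_0-2\big),$$

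with $M>0$ so large that $\partial_v\chi<0$ on $\omega=0$. For $\Lambda=(\tau^2\partial_v\partial_\omega+\omega\mathcal W)\chi$, Eq. (C1) gives

$$\Lambda/\chi=-\omega\big(|\zeta|^2+dv+\text{const}\big)-M\operatorname{Im}G'+\tau\operatorname{Im}G''.$$

At large $|\zeta|$, the last two terms are negative in a sector about the negative axis and are $O(\omega|\zeta|^{3/2})$ elsewhere. Hence $\Lambda\le-\omega\chi$ outside some half-disc $|\zeta|\le R_0$. Inside it, $\Lambda$ is integrable.

Fix a smooth function $n\ge0$ of compact support, not identically zero. Let

$$\Phi_l(q)=\Phi(q)\Big[1-\big\langle e^{-\int n\,dx}\big\rangle_q\Big],$$

where the integral runs until the diffusion (7) leaves $|q|<l$. Then $\Phi_l$ has compact support, and it increases to $\Phi$ by ergodicity. The Markov property gives $\mathcal A\Phi_l\ge-\tau n\Phi$ as distributions.

Let $\Psi_l$ be the transform of $\Phi_l$. Test the inequality against $\omega\chi$, which decays like $e^{-c\omega^{7/2}}$ for bounded $v$. Integration by parts gives

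$$\iint(-\Lambda)\Psi_l\,dv\,d\omega+\tau^2\int(-\partial_v\chi)\Psi_l\big|_{\omega=0}\,dv\le C,$$

uniformly in $l$.

Only the half-disc can contribute negatively. Write each term as an integral of $\Phi_l(v,p)$ against a weight.

- As $p\to-\infty$, the half-disc weight is negligible relative to the boundary weight.
- As $p\to+\infty$, it is negligible relative to the weight from $2R_0<\omega<3R_0$.
- For bounded $p$, its contribution is bounded because $\Phi_l\le\Phi$.

Absorbing this term and letting $l\to\infty$, we obtain

$$\iint_{|\zeta|>R_0}\chi\Psi\,dv\,dy+\int|\partial_v\chi|\,\Psi\big|_{\omega=0}\,dv<\infty. \tag{C2}$$

By convexity in $y$, $\Psi$ is locally integrable for $y\ge4-t_0/2$.

**2. Separation.** Now take $y_0=-t_0/2$ in (C1). Then

$$2\tau^2\partial_\zeta^2-Q=\mathcal B-i\omega\mathcal A,\qquad \mathcal B=\tfrac{\tau^2}2(\partial_v^2-\partial_\omega^2)-\operatorname{Re}Q .$$

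The left side commutes with its complex conjugate, which gives $\mathcal A\mathcal B=(\mathcal B-\tau^2\partial_y)\mathcal A$. The coefficients of $\mathcal B$ are polynomials in $(v,y)$, so this is also an identity between differential operators in $(v,p)$.

It follows that $\mathcal B\Phi/\Phi$ is harmonic for (7). By (B3) it defines a stationary square-integrable martingale, which must be constant along paths. Since the transition density is positive, $\mathcal B\Phi=(c_0/8)\Phi$ for a real $c_0$.

For large $y$, the function $\Psi$ thus solves (15) in $\zeta$ and the conjugate equation in $\bar\zeta$, with $c_1=t_0^2+8\tau\varepsilon$. It is therefore a Hermitian form in two solutions of (15).

**3. Selection of the solution.** We use the standard sectorial asymptotics [19], with leading exponents $\pm\zeta^{7/2}/(14\tau)$. Choose $A$ decaying and $A_1$ growing on $\arg\zeta=2\pi/7$, and write

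$$\Psi=a_{11}|A|^2+2\operatorname{Re}(a_{12}A\bar A_1)+a_{22}|A_1|^2 .$$

The weight $\chi$ grows in sectors about both rays, so (C2) forces $a_{22}=0$. The ratio $A/A_1$ takes arbitrarily small values of every phase, so $\Psi\ge0$ forces $a_{12}=0$. After normalization $\Psi=|A|^2$, and (C2) makes $A$ decay on the second ray as well.

By Landau's theorem, the Laplace transform of a positive function converges up to its first real singularity. The identity $\Psi=|A|^2$ therefore extends to all $y>-t_0/2$. This is (16). Since $\Phi$ is positive and continuous, $A$ has no zeros in the upper half-plane.

**4. Uniqueness.** Let $A$ and $\hat A$ be two such solutions, possibly for different pairs $(c_0,c_1)$. Decay on both rays makes their asymptotic expansions valid in the closed upper half-plane. We can normalize them so that $f=\ln(A/\hat A)=O(\zeta^{-1/2})$ and $f'=O(\zeta^{-3/2})$.

On the real axis $J=\operatorname{Im}(\bar AA')$ is constant. The asymptotics at $-\infty$ show that $J$ is positive and the same for both solutions. In particular neither solution has real zeros, and

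$$\operatorname{Im}f'=J\big(|A|^{-2}-|\hat A|^{-2}\big)$$

has the sign opposite to $\operatorname{Re}f$. Green's formula gives

$$0\le\iint_{\omega>0}|f'|^2\,dv\,d\omega=\int_{\mathbb R}\operatorname{Re}f\,\operatorname{Im}f'\,dv\le0 .$$

Hence $f=0$, and the two pairs coincide. ∎

## REFERENCES

1. P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).
2. C. W. J. Beenakker, J. C. J. Paasschens and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).
3. P. Pradhan, *Enhancement of coherent light amplification using Anderson localization*, arXiv:cond-mat/9807312.
4. K. Kim, arXiv:cond-mat/9803334.
5. J. Marklof, Y. Tourigny and L. Wolowski, arXiv:math-ph/0507069.
6. Y. V. Fyodorov, *The N-channel white-noise Schrödinger operator in all three Dyson classes. I*, arXiv:2611.21067.
7. S. A. Ramakrishna et al., arXiv:cond-mat/9908303; F. M. Izrailev, A. A. Krokhin and N. M. Makarov, arXiv:1110.1762.
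8. P. Deift, Duke Math. J. **45**, 267 (1978); F. Gesztesy and G. Teschl, Proc. Amer. Math. Soc. **124**, 1831 (1996).
9. *Mixing of the white noise KdV flow on the line*, arXiv:2612.17147.
10. V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992).
11. E. K. Sklyanin, Prog. Theor. Phys. Suppl. **118**, 35 (1995).
12. P. E. Zhidkov, Lecture Notes in Mathematics **1756** (Springer, 2001); J. Forlano, R. Killip and M. Visan, arXiv:2401.04292.
13. C. J. Earle and R. S. Hamilton, Proc. Symp. Pure Math. **16**, 61 (1970).
14. B. I. Halperin, Phys. Rev. **139**, A104 (1965).
15. V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971); for matrix potentials, A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000).
16. S. Clark, F. Gesztesy, H. Holden and B. M. Levitan, J. Differential Equations **167**, 181 (2000).
17. P. Poláčik, P. Quittner and P. Souplet, Duke Math. J. **139**, 555 (2007).
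18. M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); D. Feyel and A. S. Üstünel, Probab. Theory Relat. Fields **128**, 347 (2004).
19. Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).
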